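\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[De Rham cohomology in one degree]{A short proof that the de Rham
cohomology of graded local cohomology modules lies in one degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grade the polynomial ring $R = K[X_1,\ldots,X_n]$, over a field of
characteristic zero, by $\deg X_i = \omega_i > 0$, and put
$\omega = \sum_i \omega_i$. Puthenpurakal proved that for a graded ideal $I$ the
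de Rham cohomology of $H^i_I(R)$ vanishes outside degree $-\omega$. We prove this
by writing down a primitive for each closed form of any other degree. The same
formula gives his more general theorem on generalized Eulerian modules. We also
give a short proof of his application to isolated hypersurface singularities,
with isomorphisms in place of injections.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R = K[X_1,\ldots,X_n]$ is a polynomial ring over a field $K$ of
characteristic zero, $\m = (X_1,\ldots,X_n)$, and $A_n(K)$ is the Weyl algebra.
Fix positive integers $\omega_1,\ldots,\omega_n$ with sum $\omega$, and grade
both rings by $\deg X_i = \omega_i = -\deg \partial_i$. The de Rham cohomology
$H^*(\partial;M)$ of a graded left $A_n(K)$-module $M$ is then a graded vector
space. Our main purpose is to give a simple proof of the following theorem of
Puthenpurakal \cite[Theorem 1]{P}.

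\begin{thm}\label{main}
For every graded ideal $I$ of $R$ and all $i,p \geq 0$,
\[
H^p(\partial; H^i_I(R))_j = 0 \quad \text{whenever } j \neq -\omega.
\]
\end{thm}

As in \cite{P}, the conclusion is proved for all generalized Eulerian modules,
with no finiteness hypothesis; see Theorem \ref{general}.

We know of two earlier proofs. The one in \cite{P} eliminates the variables one
at a time. Each step produces an extension of modules, and the Eulerian modules
of Ma and Zhang \cite{MZ} are not closed under extensions. So one has to enlarge
this class, show that the larger class is stable under extensions and under
shifted kernels and cokernels of $\partial_n$, and treat one variable separately.
Reichelt, Walther and Zhang \cite[\S 2.3.2]{RWZ} obtain the standard graded case
by way of the $\tilde V$-filtration and the $b$-function for integration.

The proof below is one application of the product rule. If $z$ is a closed form
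of degree $j \neq -\omega$ with coefficients in $H^i_I(R)$, and $dX_k \wedge v_k$
is the part of $z$ that involves $dX_k$, then
\[
z = d\Big( \frac{1}{j+\omega} \sum_{k=1}^n \omega_k X_k v_k \Big).
\]
No induction on $n$, exact sequence, filtration or holonomicity is needed, and
Theorem \ref{main} no longer depends on the notion of a generalized Eulerian
module.

The idea behind this formula is classical. It is Cartan's homotopy formula for
the Euler vector field, restricted to closed forms. That formula is the usual
route to the Poincar\'e lemma for graded rings (see for instance
\cite[Proposition 2.7]{KrL}) and is a standard tool for rational forms
\cite[Chapter 6]{D}. The closest use of it that we know is by Kordon and Lambre
\cite{KoL}. They show that Lie--Rinehart cohomology with coefficients in an
Eulerian module lies in degree zero, for Lie algebras of vector fields having a
homogeneous basis that contains the Euler field. Our contribution is only to
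observe that the computation can be made directly in the de Rham complex of
$H^i_I(R)$, or of any generalized Eulerian module, where it replaces both
arguments above.

The same formula helps with the application given in \cite{P}. Let $f \in R$ be
homogeneous of positive degree, and suppose that $A = R/(f)$ is an isolated
singularity: its localizations at homogeneous primes other than $\m$ are regular.
Write $H^*(\partial(f);A)$ for the Koszul cohomology of
$\partial_1 f,\ldots,\partial_n f$ on $A$, and $J$ for the ideal of $R$ that
these elements generate.

\begin{thm}\label{appl}
Let $n \geq 3$. Then $H^{n-1}(\partial;H^1_{(f)}(R))$ has subspaces
$0 = \F_0 \subseteq \F_1 \subseteq \cdots$, with $\F_\nu$ the whole space for
large $\nu$, and for each $\nu \geq 1$ there is a $K$-linear isomorphism
\[
\eta_\nu \colon \F_\nu/\F_{\nu-1} \longrightarrow
H^{n-1}(\partial(f);A)_{(\nu+1)\deg f - \omega} \cong (R/J)_{\nu \deg f - \omega}.
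\]
\end{thm}

In \cite[Theorem 2]{P} the maps $\eta_\nu$ are shown to be injective. Even that
fails for $n = 2$; see Remark \ref{two}. As in \cite{P}, the filtration is by
order of pole. Describing such a filtration by the Jacobian ring goes back to
Griffiths \cite{G} and Steenbrink \cite{S} (see also \cite[Chapter 6]{D}), and we
do not claim the description as new. It turns the upper bound of
\cite[Example 0.1]{P} into an equality.

\begin{example}\label{ex}
For $n \geq 3$, $m \geq 2$ and $f = X_1^2 + \cdots + X_{n-1}^2 + X_n^m$, the
space $H^{n-1}(\partial;H^1_{(f)}(R))$ has dimension one when $m$ and $n$ are
both even, and vanishes otherwise.
\end{example}

The paper is arranged as follows. Section one fixes notation, and section two
recalls Eulerian modules. Theorem \ref{main} is proved in section three. Sections
four and five, which that proof does not use, treat Theorem \ref{appl} and
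Example \ref{ex}.

\section{Preliminaries}

\begin{s}
For $S = \{s_1 < \cdots < s_p\} \subseteq \{1,\ldots,n\}$ put
$dX_S = dX_{s_1} \wedge \cdots \wedge dX_{s_p}$ and
$\omega_S = \sum_{k \in S} \omega_k$. For a graded $R$-module $M$ let
\[
\Omega^p(M) = \bigoplus_{\# S = p} M\, dX_S .
\]
If $m \in M$ is homogeneous of degree $|m|$, we say that $m\,dX_S$ has
\emph{weight} $|m| + \omega_S$. The $p$-forms of weight $w$ make up a subspace
$\Omega^p(M)_{[w]}$.
\end{s}

\begin{s}\label{weight}
If $M$ is a graded $A_n(K)$-module, then $A_n(K)$ acts on forms through their
coefficients. The de Rham complex is $\Omega^\bullet(M)$ with the differential
$d = \sum_k dX_k \wedge \partial_k$, which preserves weights. Its cohomology is
$H^*(\partial;M)$. The grading used in \cite{P} and in Theorem \ref{main} is
normalized so that the last term $\Omega^n(M)$ is $M$ without a shift. Thus
\[
\text{degree} = \text{weight} - \omega,
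\]
and degree $-\omega$ means weight zero.
\end{s}

\section{Generalized Eulerian modules}

Put $\E = \sum_k \omega_k X_k \partial_k$. A graded $A_n(K)$-module is called
\emph{Eulerian} \cite{MZ} if each homogeneous element $m$ is killed by
$\E - |m|$. It is called \emph{generalized Eulerian} \cite{P} if each such $m$ is
killed by some power of $\E - |m|$. For the standard grading, the next statement
and its proof are due to Ma and Zhang \cite[Theorem 5.3]{MZ}.

\begin{proposition}\label{euler}
If $I$ is a graded ideal, then $H^i_I(R)$ is Eulerian.
\end{proposition}

\begin{proof}
For non-zero homogeneous $a,g \in R$, Euler's formula and the quotient rule give
$\E(a/g^t) = (|a| - t|g|)\,a/g^t$. So $R_g$ is Eulerian. The property clearly
passes to direct sums, graded submodules and graded quotients. Finally, the
graded $A_n(K)$-module $H^i_I(R)$ is a cohomology module of the \v{C}ech complex
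on homogeneous generators of $I$, whose terms are direct sums of modules $R_g$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In view of Proposition \ref{euler}, Theorem \ref{main} is contained in the
Eulerian case of the next result, which is \cite[Theorem 3.1]{P}.

\begin{theorem}\label{general}
If $M$ is a generalized Eulerian $A_n(K)$-module, then $H^p(\partial;M)_j = 0$
for all $p$ and all $j \neq -\omega$.
\end{theorem}

\begin{proof}
Let $z = \sum_S m_S\, dX_S$ be a closed form. For each $k$ write
$z = u_k + dX_k \wedge v_k$, where $u_k$ and $v_k$ do not involve $dX_k$, and let
$d' = d - dX_k \wedge \partial_k$. The part of $dz = 0$ that involves $dX_k$ is
$dX_k \wedge (\partial_k u_k - d'v_k)$. Hence $d'v_k = \partial_k u_k$, and so
\[
dv_k = \partial_k u_k + dX_k \wedge \partial_k v_k = \partial_k z .
\]
The product rule $\partial_l X_k = X_k \partial_l + \delta_{lk}$ now gives
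\[
d(X_k v_k) = X_k \partial_k z + dX_k \wedge v_k .
\]
Here $dX_k \wedge v_k$ is the sum of the terms $m_S\,dX_S$ with $k \in S$.
Multiplying by $\omega_k$ and summing over $k$, we obtain
\begin{equation}\label{key}
d\Big( \sum_k \omega_k X_k v_k \Big) = \sum_S (\E + \omega_S) m_S \, dX_S .
\tag{$*$}
\end{equation}

Suppose that $z$ has weight $w \neq 0$, so that $|m_S| + \omega_S = w$. By
\ref{weight} we must show that $z$ is exact. If $M$ is Eulerian, the right side
of \eqref{key} is $wz$, and we are done. This proves Theorem \ref{main}.

In general, let $L$ be the linear operator
$m\,dX_S \mapsto (\E + \omega_S)m\,dX_S$. By \eqref{key} it takes closed forms to
exact forms, so $Lz, L^2z, \ldots$ are all exact. For large $a$,
\[
(L - w)^a z = \sum_S (\E - |m_S|)^a m_S \, dX_S = 0 .
\]
Expanding the left side shows that $w^a z$ is exact, and hence so is $z$.
\end{proof}

\section{Proof of Theorem \ref{appl}}

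In this section $f$, $A$ and $J$ are as in the introduction, and $e = \deg f$.

\begin{s}\label{strand}
The Koszul complex of $\partial_1 f,\ldots,\partial_n f$ on $A$ is
$\Omega^\bullet(A)$ with differential $df \wedge {}$. As in \cite{P}, it is
graded so that $\Omega^n(A)$ is $A$ without a shift and the differential has
degree zero. A $p$-form of weight $w$ then has degree $w - \omega + (n-p)e$. So
the part of the complex of degree $(\nu+1)e - \omega$ has $p$-th term
\[
\Omega^p(A)_{[qe]}, \qquad \text{where } q = \nu + p - n + 1 .
\]
\end{s}

\begin{lemma}\label{koszul}
The ring $R/J$ has finite dimension over $K$, and $H^p(\partial(f);A) = 0$ for
$p \leq n-2$. There is a weight-preserving isomorphism
\[
\delta \colon H^{n-1}(\partial(f);A) \rt \Omega^n(R/J), \qquad
[\alpha] \mapsto [\beta] \quad \text{where } df \wedge \alpha = f\beta
\text{ in } \Omega^n(R).
\]
In particular
$H^{n-1}(\partial(f);A)_{(\nu+1)e-\omega} \cong (R/J)_{\nu e - \omega}$.
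\end{lemma}

\begin{proof}
Euler's formula gives $f \in J$. A minimal prime $Q$ of $J$ is homogeneous, and
$A_Q$ is not regular by the Jacobian criterion \cite[Theorem 16.19]{E}. So
$Q = \m$. Thus either $J = R$, or the $\partial_k f$ form a homogeneous system of
parameters of $R$ and hence a regular sequence. In both cases
$H^p(\partial(f);R) = 0$ for $p < n$, while $H^n(\partial(f);R) = \Omega^n(R/J)$
is finite dimensional and killed by $f$. Now take the long exact sequence of
Koszul cohomology for $0 \rt R \xrightarrow{f} R \rt A \rt 0$. Its last
connecting map is $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
Let $C = \Omega^\bullet(R_f)_{[0]}$. We have $H^1_{(f)}(R) = R_f/R$, and
$\Omega^p(R)_{[0]} = 0$ for $p \geq 1$. So Theorem \ref{main} gives
$H^{n-1}(\partial;H^1_{(f)}(R)) = H^{n-1}(C)$.

\emph{The filtration.} For $\nu \in \Z$, with $q$ as in \ref{strand}, put
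\[
P_\nu^p = \{ \alpha/f^q \mid \alpha \in \Omega^p(R)_{[qe]} \}.
\]
Since $d(\alpha/f^q) = (f\,d\alpha - q\, df \wedge \alpha)/f^{q+1}$, the $P_\nu$
are subcomplexes of $C$. They increase with $\nu$ and their union is $C$. The
quotient $G_\nu = P_\nu/P_{\nu-1}$ has terms $\Omega^p(A)_{[qe]}$ and
differential $-q\,df \wedge {}$. Apart from the factors $-q$, this is the complex
in \ref{strand}. The only non-zero term with $q = 0$ is $G^0_{n-1} = K$. As
$n \geq 3$, it follows that
\[
H^{n-1}(G_\nu) = H^{n-1}(\partial(f);A)_{(\nu+1)e - \omega}.
\]

\emph{Injectivity.} By Lemma \ref{koszul} it also follows that
$H^{n-2}(G_\nu) = 0$, unless $n = 3$ and $\nu = 2$. In that case
$H^{n-2}(G_\nu)$ is spanned by the class of $df/f$, which is already closed in
$P_2$. So the connecting map out of $H^{n-2}(G_\nu)$ is always zero, and
\[
0 \rt H^{n-1}(P_{\nu-1}) \rt H^{n-1}(P_\nu) \rt H^{n-1}(G_\nu)
\]
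is exact. Cohomology commutes with direct limits. Therefore the spaces
$\F_\nu = H^{n-1}(P_\nu)$ form an increasing chain of subspaces with union
$H^{n-1}(C)$, and we get injections
$\eta_\nu \colon \F_\nu/\F_{\nu-1} \rt H^{n-1}(G_\nu)$. We have $\F_0 = 0$
because $P_0^{n-1} = 0$. The chain is eventually constant because $R/J$ is finite
dimensional.

\emph{Surjectivity.} Let $\beta \in \Omega^n(R)_{[\nu e]}$. For each $k$ write
$\beta = dX_k \wedge v_k$ with $v_k$ free of $dX_k$, and put
$\alpha = \sum_k \omega_k X_k v_k$. The $n$-form $\beta/f^\nu$ is closed and has
weight zero, and $R_f$ is Eulerian. So \eqref{key} shows that
$\alpha/f^\nu \in P_\nu^{n-1}$ is closed. Its class is sent by $\eta_\nu$ to
$[\alpha]$. Moreover
\[
df \wedge \alpha = \sum_k \omega_k X_k (\partial_k f)\, \beta = ef\beta ,
\]
so $\delta[\alpha] = e[\beta]$. As $\beta$ was arbitrary, Lemma \ref{koszul}
shows that $\eta_\nu$ is onto.
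\end{proof}

\begin{remark}\label{two}
The hypothesis $n \geq 3$ is not stated in the arXiv version of \cite{P} to which
we refer. For $n = 1$ the injectivity statement is trivial, since
$H^0(\partial;H^1_{(f)}(R)) = 0$. For $n = 2$ it is false. Take $f = X_1X_2$. The
differential of a Laurent polynomial has no term $dX_k/X_k$, so $dX_1/X_1$ and
$dX_2/X_2$ give independent classes in $H^1(\partial;H^1_{(f)}(R))$. But
$H^1(\partial(f);A) \cong R/J$ has dimension one. This agrees with the kernel of
$\eta_1$ found by Puthenpurakal and Reddy \cite[Theorem 3.9(c)]{PR}.
\end{remark}

\section{Example \ref{ex}}

Take $\omega_1 = \cdots = \omega_{n-1} = m$ and $\omega_n = 2$. Then
$\deg f = 2m$ and $\omega = (n-1)m + 2$. The ideal
$J = (X_1,\ldots,X_{n-1},X_n^{m-1})$ is $\m$-primary, so Theorem \ref{appl}
applies. The ring $R/J$ has the basis $X_n^j$, $0 \leq j \leq m-2$. Hence
$\dim_K H^{n-1}(\partial;H^1_{(f)}(R))$ is the number of pairs $(\nu,j)$ with
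$\nu \geq 1$, $0 \leq j \leq m-2$ and $2j = 2m\nu - \omega$. The last equation
reads
\[
2(j+1) = m(2\nu - n + 1).
\]
Its left side lies strictly between $0$ and $2m$, which forces $\nu = n/2$ and
$j = m/2 - 1$. So there is one such pair if $m$ and $n$ are both even, and none
otherwise.

\begin{thebibliography}{RWZ}

\bibitem[D]{D}
A.~Dimca, \emph{Singularities and topology of hypersurfaces}, Universitext,
Springer, New York, 1992.

\bibitem[E]{E}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics 150, Springer, New York, 1995.

\bibitem[G]{G}
P.~A.~Griffiths, \emph{On the periods of certain rational integrals. I, II},
Ann. of Math. (2) \textbf{90} (1969), 460--495, 496--541.

\bibitem[KoL]{KoL}
F.~Kordon and T.~Lambre, \emph{Lie--Rinehart and Hochschild cohomology for
algebras of differential operators}, arXiv:2006.01218.

\bibitem[KrL]{KrL}
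M.~Kreuzer and L.~N.~Long, \emph{On the de Rham cohomology of zero-dimensional
schemes}, arXiv:2609.34819.

\bibitem[MZ]{MZ}
L.~Ma and W.~Zhang, \emph{Eulerian graded $\mathcal{D}$-modules}, Math. Res.
Lett. \textbf{21} (2014), 149--167; arXiv:1210.8402.

\bibitem[P]{P}
T.~J.~Puthenpurakal, \emph{De Rham cohomology of local cohomology modules: the
graded case}, Nagoya Math. J. \textbf{217} (2015), 1--21; arXiv:1307.2396.
Statement numbers refer to the arXiv version.

\bibitem[PR]{PR}
T.~J.~Puthenpurakal and R.~B.~T.~Reddy, \emph{de Rham cohomology of
$H^1_{(f)}(R)$ where $V(f)$ is a smooth hypersurface in $\mathbb{P}^n$},
arXiv:1310.4654.

\bibitem[RWZ]{RWZ}
T.~Reichelt, U.~Walther and W.~Zhang, \emph{On Lyubeznik type invariants},
arXiv:2106.04457.

\bibitem[S]{S}
J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities},
Compositio Math. \textbf{34} (1977), 211--223.

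\end{thebibliography}

\end{document}
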